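\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\def\td{tree-decom\-po\-si\-tion}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ctw}{ctw}
\newcommand{\sub}{\subseteq}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the bound on connected tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hamann and Wei{\ss}auer proved that a graph of tree-width~$k$ whose cycle space is generated by cycles of length at most~$\ell$, where $\ell \geq 3$, has a \td\ of width at most $k(\ell-2)$ in which every part is connected. We give a short and self-contained proof of this bound.
\end{abstract}

\section{Introduction} \label{intro}

One likes to picture a \td\ as cutting a graph into small pieces, but nothing in the definition makes such a piece hang together. A \td\ is called \emph{connected} if each of its parts induces a connected subgraph, and the least width of such a decomposition of~$G$ is the \emph{connected tree-width} $\ctw(G)$.

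As long cycles show, $\ctw(G)$ is not bounded by any function of the tree-width $\tw(G)$ alone. Diestel and M\"uller~\cite{DM} bounded it in terms of $\tw(G)$ and the maximum length of a geodesic cycle. Hamann and Wei{\ss}auer~\cite{HW} then found the right order of magnitude. Write $\ell(G)$ for the least~$\ell$ such that every cycle of~$G$ is a sum, modulo~2, of cycles of length at most~$\ell$.

\begin{theorem}[{\cite[Theorem~2]{HW}}] \label{main}
If $G$ is not a forest, then $\ctw(G) \leq \tw(G)(\ell(G)-2)$.
\end{theorem}

The proof in~\cite{HW} starts from a \td\ of minimum width that is \emph{stable}, meaning that both sides of every separation it induces are connected. Its existence is a result of Fraigniaud and Nisse~\cite{FN}. Paths are then inserted into the parts one at a time, and after each insertion the decomposition has to be repaired and shown to be still stable. The growth of each part is recorded in an auxiliary graph, which is proved to be acyclic by going through the history of all insertions. The recent algorithmic version of Chakraborty et al.~\cite{CDFMOT} uses the same construction, and we know of no other proof.

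Our proof needs no stability, no repairs and no record of earlier steps. We take an arbitrary \td\ of minimum width and never change it. It only serves to define a class of subtrees of~$G$, the \emph{light} trees, which are small because a tree has one vertex more than it has edges (Section~\ref{defs}). We build a new decomposition greedily from light trees (Section~\ref{construction}), and one extremal choice shows that this never gets stuck (Section~\ref{extending}).

Several ingredients come from earlier work. Joining components by paths of length at most $\ell(G)-2$, and limiting the number of these paths through acyclicity, are ideas of~\cite{HW}. Growing a \td\ into one remaining component at a time is standard, and was done for connected \td s by J\'egou and Terrioux~\cite{JT}. Lemma~\ref{parity} is a variant of a lemma of Tim\'ar~\cite{Timar}, which goes back to Babson and Benjamini~\cite{BB}; similar parity arguments appear in~\cite{DM,HW}. What is new is the definition of light trees and the argument that extends them.

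\section{Definitions and notation} \label{defs}

Graphs are finite and simple, and our terminology is that of~\cite{Diestel}. We identify a component~$C$ of $G-S$ with its vertex set and write $N(C)$ for the set of its neighbours in~$S$. From now on, $G$ is a fixed graph that is not a forest, $\ell := \ell(G) \geq 3$, and $(T,(V_t)_{t \in T})$ is any \td\ of~$G$ of width $k := \tw(G)$.

For adjacent nodes $t,s$ of~$T$, let $A$ and~$B$ be the unions of the parts over the components of $T-ts$ containing $t$ and~$s$, respectively. We call $(A,B)$ the \emph{separation from $t$ to~$s$}. We use the basic fact \cite[Lemma~12.3.1]{Diestel} that $A \cup B = V(G)$, that $A \cap B = V_t \cap V_s$, and that no edge joins $A \setminus B$ to $B \setminus A$.

A path is \emph{short} if it has at least one and at most $\ell-2$ edges. For $t \in T$, a forest $F \sub G$ is \emph{$t$-light} if its edges can be partitioned into short paths so that every vertex of~$F$ outside~$V_t$ is an internal vertex of at least one of these paths. It is \emph{light} if it is $t$-light for some~$t$.

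For example, every single vertex is a light tree. A $t$-light forest~$F$ remains $t$-light if we delete one of its components. It also remains $t$-light if we add a short path that has both ends in $V(F) \cup V_t$, shares no edge with~$F$ and creates no cycle.

\begin{lemma} \label{size}
A light tree has at most $k(\ell-2)+1$ vertices.
\end{lemma}

\begin{proof}
Consider a $t$-light tree whose $e$ edges are partitioned into $p$ short paths as in the definition. Together these paths have at most $e-p$ internal vertices, and all other vertices of the tree lie in~$V_t$. Hence
\[
e+1 \leq (e-p) + (k+1).
\]
So $p \leq k$, and therefore $e \leq k(\ell-2)$.
\end{proof}

Lightness can be passed from a node to a neighbour, at the price of losing what lies on the wrong side of the separation.

\begin{lemma} \label{restrict}
If $F$ is a $t$-light forest and $(A,B)$ is the separation from $t$ to~$s$, then $F \cap G[B]$ is $s$-light.
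\end{lemma}

\begin{proof}
Replace each path~$P$ of the partition by the non-trivial components of $P \cap G[B]$. A vertex of~$F$ in $B \setminus V_s$ does not lie in~$A$. It is thus outside~$V_t$, and hence internal to some~$P$. As all its neighbours lie in~$B$, it is still internal to a component of $P \cap G[B]$.
\end{proof}

\section{The construction} \label{construction}

Call a set $S \sub V(G)$ \emph{extendable} if for every component~$C$ of $G-S$ there is a light tree in $G[S \cup C]$ that contains $N(C)$ and meets~$C$.

\begin{proposition} \label{greedy}
If the vertex set of every light tree is extendable, then $G$ has a \td\ whose parts are vertex sets of light trees.
\end{proposition}

\begin{proof}
Let $R \sub V(G)$ be maximal such that $G[R]$ has a \td\ whose parts are vertex sets of light trees and in which, for every component~$C$ of $G-R$, some part contains $N(C)$. Such sets exist, since any single vertex forms one.

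Suppose that $G-R$ has a component~$C$, and let $S$ be a part containing $N(C)$. Then $C$ is also a component of $G-S$, so some light tree $F \sub G[S \cup C]$ contains $N(C)$ and meets~$C$. Attach a new leaf with part $V(F)$ to the node of~$S$, and put $R' := R \cup V(F)$. Since $N(C) \sub V(F) \cap R \sub S$, this is a \td\ of $G[R']$. A component of $G-R'$ either is a component of $G-R$, or lies in~$C$ and then has all its neighbours in~$V(F)$. So $R'$ contradicts the maximality of~$R$.
\end{proof}

\section{Extending light trees} \label{extending}

The cycle space enters only through the following lemma.

\begin{lemma} \label{parity}
Let $S \sub V(G)$ be connected and let $C$ be a component of $G-S$. Colour each edge between $S$ and~$C$ red or blue, using both colours. Then some cycle of length at most~$\ell$ has a segment $x y_1 \ldots y_j x'$, possibly with $x=x'$, such that $y_1, \ldots, y_j \in C$, the edge $xy_1$ is red and the edge $y_jx'$ is blue.
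\end{lemma}

\begin{proof}
A red and a blue edge, together with a path in~$S$ and a path in~$C$, form a cycle with exactly one red edge. This cycle is a sum of cycles of length at most~$\ell$, so one of these, say~$Z$, has an odd number of red edges. Each component of $Z \cap G[C]$ is a path that $Z$ enters and leaves by coloured edges, and this divides the coloured edges of~$Z$ into pairs. One of the pairs contains exactly one red edge.
\end{proof}

We apply the lemma twice: first to turn a forest into a tree, and then to lead this tree into~$C$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{size} and Proposition~\ref{greedy}, we only have to show that the vertex set~$S$ of a light tree is extendable. Let $C$ be a component of $G-S$. If $N(C)$ is empty, any vertex of~$C$ is a light tree as required. Otherwise fix a vertex $y \in C$ with a neighbour in~$S$, and a node~$r$ with $y \in V_r$.

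Choose a node~$t$ and a $t$-light forest $F \sub G[S \cup C]$ containing $N(C)$ so that
\begin{enumerate}
\item[(i)] $t$ is as close to $r$ in~$T$ as possible, and
\item[(ii)] subject to (i), $F$ has as few components as possible.
\end{enumerate}
The light tree on~$S$ shows that such a choice exists.

We claim that $F$ is a tree. Suppose not, and let $K$ be a component of~$F$. Colour an edge between $S$ and~$C$ red if its end in~$S$ lies in~$K$, and blue otherwise. By~(ii) every component of~$F$ meets $N(C)$, so both colours occur. Lemma~\ref{parity} yields a path in $G[S \cup C]$ from some $x \in K$ to some $x' \in F-K$ that lies on a cycle of length at most~$\ell$. Either this path is short or the rest of the cycle is the single edge~$xx'$. In both cases $G[S \cup C]$ contains a short path from $K$ to $F-K$. A minimal such path meets $F$ only in its ends, and adding it to~$F$ contradicts~(ii). This proves the claim.

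If $F$ meets~$C$ we are done, so assume that it does not. It then suffices to find a short path that starts in $N(C)$, has all its other vertices in~$C$ and ends in~$V_t$: adding it to~$F$ gives the required tree.

If $y \in V_t$, an edge from $N(C)$ to~$y$ is such a path. So let $y \notin V_t$. Then $t \neq r$; let $s$ be the neighbour of~$t$ towards~$r$, and $(A,B)$ the separation from $t$ to~$s$. Since $y \in B \setminus V_t$, we have $y \notin A$. By Lemma~\ref{restrict} and~(i), the forest $F \cap G[B]$ does not contain $N(C)$. So $N(C)$ has a vertex in $A \setminus B$, and all neighbours of that vertex lie in~$A$.

This time, colour an edge between $S$ and~$C$ red if its end in~$C$ lies in~$A$, and blue otherwise. We have just seen that both colours occur. The segment $x y_1 \ldots y_j x'$ given by Lemma~\ref{parity} has $y_1 \in A$, $y_j \notin A$ and $j \leq \ell-1$. Pick $i<j$ with $y_i \in A$ and $y_{i+1} \notin A$. Then $y_i \in A \cap B \sub V_t$ and $i \leq \ell-2$, so $x y_1 \ldots y_i$ is the path we need.
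\end{proof}

\section{Concluding remarks} \label{remarks}

A parity argument such as Lemma~\ref{parity} needs a cut with two connected sides. In~\cite{HW} these sides come from the given \td, which is why it has to be stable. Here they are $S$ and~$C$, a part already constructed and a component next to it, and these are connected by definition.

The proof of Lemma~\ref{size} also describes the parts we obtain: each is a single vertex or is spanned by a tree made up of at most $\tw(G)$ edge-disjoint paths of length at most $\ell(G)-2$. The subdivided complete graphs studied in~\cite{HW} show that the resulting bound cannot be improved by a factor greater than~3.

\begin{thebibliography}{9}

\bibitem{BB}
E.~Babson and I.~Benjamini.
Cut sets and normed cohomology with applications to percolation.
\emph{Proc. Amer. Math. Soc.}, 127:589--597, 1999.

\bibitem{CDFMOT}
D.~Chakraborty, O.~Defrain, F.~Foucaud, M.~Mari, S.~Ordyniak, and P.~Tale.
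Connected tree decomposition(s): Parameterized complexity and algorithmic applications.
arXiv:2612.31179, 2026.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}.
Springer, 4th edition, 2010.

\bibitem{DM}
R.~Diestel and M.~M\"uller.
Connected tree-width.
\emph{Combinatorica}, 38:381--398, 2018. arXiv:1211.7353.

\bibitem{FN}
P.~Fraigniaud and N.~Nisse.
Connected treewidth and connected graph searching.
In \emph{LATIN 2006}, volume 3887 of \emph{Lecture Notes in Comput. Sci.}, pages 479--490. Springer, 2006.

\bibitem{HW}
M.~Hamann and D.~Wei{\ss}auer.
Bounding connected tree-width.
\emph{SIAM J. Discrete Math.}, 30:1391--1400, 2016. arXiv:1503.01592.

\bibitem{JT}
P.~J\'egou and C.~Terrioux.
Bag-connected tree-width: a new parameter for graph decomposition.
In \emph{International Symposium on Artificial Intelligence and Mathematics (ISAIM)}, 2014.

\bibitem{Timar}
\'A.~Tim\'ar.
Boundary-connectivity via graph theory.
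\emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013. arXiv:0711.1713.

\end{thebibliography}

\end{document}
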